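\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\partial}
\newcommand{\K}{K\"{a}hler}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}

\begin{document}

\title[Einstein hypersurfaces of homogeneous K\"ahler manifolds]{Einstein hypersurfaces of flag manifolds and of homogeneous bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a flag manifold of complex dimension at least three, with an arbitrary homogeneous \K\ metric. We show that every germ of an Einstein complex hypersurface of $F$ is an open part of a compact homogeneous hypersurface. For the complex projective space this is Chern's theorem. We also show that homogeneity fails when $F$ is replaced by a homogeneous bounded domain.
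\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Loi and Mossa \cite{LM} studied the \K-Ricci solitons induced by a homogeneous bounded domain, and concluded that they are \K-Einstein (KE). This leads to the question of which KE manifolds admit a holomorphic isometry into a homogeneous \K\ manifold, and in particular whether they must be locally homogeneous. In the flat and the hyperbolic space they are totally geodesic, by Umehara \cite{Ume}. In the projective space the basic result concerns hypersurfaces. It is due to Smyth in the complete case and to Chern in general.

\vskip 0.3cm
\noindent
{\bf Theorem A (\cite{Smyth}, \cite{Chern})}
{\em A connected Einstein complex hypersurface of $\C P^{n+1}$, $n\geq 2$, is an open subset of a hyperplane or of a standard quadric.}
\vskip 0.3cm

Tsukada \cite{Tsu} treated codimension two, and Hano \cite{Hano} treated complete intersections. Loi and Zedda \cite[Chapter 4]{LZ} conjecture that every complete KE submanifold of $\C P^N$ is homogeneous. The compact ones are Fano by Hulin \cite{Hul2}, and low dimensions were recently settled by Caib\u{a}r and Loi and by Lee.

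\vskip 0.3cm
\noindent
{\bf Theorem B (\cite{CL}, \cite{Lee})}
{\em A compact connected KE manifold of dimension two or three with a holomorphic isometry into $\C P^N$, $N<\infty$, is homogeneous.}
\vskip 0.3cm

Our main result deals with hypersurfaces, in every dimension, of the two basic kinds of nonflat homogeneous \K\ manifolds. By a {\em flag manifold} we mean a compact simply connected \K\ manifold whose holomorphic isometries act transitively. Its metric need not be Einstein, and its \K\ class need not be rational.

\begin{theor}\label{mainteor}
The following statements hold.
\begin{itemize}
\item[(i)] Let $(M,g)$ be a connected KE manifold of dimension $n\geq 2$, and let $\varphi:M\to F$ be a holomorphic isometry into a flag manifold of dimension $n+1$. Then $\varphi(M)$ is an open subset of a smooth compact hypersurface $X\subset F$, and $X$ with the induced metric is a flag manifold.
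\item[(ii)] There is a homogeneous bounded domain of dimension five which contains, for its Bergman metric, a complete Einstein complex hypersurface that is not locally homogeneous.
\end{itemize}
\end{theor}

Part (i) is local. It assumes neither completeness, nor algebraicity, nor a sign for the Einstein constant. The hypersurface $X$ need not be ample (homogeneous ample divisors are classified in \cite{Wat}). For instance, let $F$ be the manifold of flags $V_1\subset V_2\subset\C^{2l}$, $l\geq 2$, where $\dim V_j=j$. Let $X$ consist of the flags for which $V_2$ is isotropic for the standard symplectic form. The group $Sp(l)$ is transitive on $X$, so the $SU(2l)$-invariant \K\ metric in the class $-(K_F+X)$ induces an Einstein metric on $X$.

The proof of (i) has three steps. First, the polarized Einstein equation forces $M$ to close up to a smooth algebraic hypersurface $X$ (Proposition \ref{mainprop}). Second, the Bochner coordinates of $X$ at every point identify a Zariski open subset with $\C^n$. Third, this property implies that all rational curves of $X$ are free (Theorem \ref{thmfree}). These steps show that $X$ is a rational Fano manifold which is {\em convex}, that is, $H^1(\PP^1,f^*TX)=0$ for every morphism $f:\PP^1\to X$. Homogeneity then follows from the next theorem. It comes from a recent preprint and is used only for this last implication.

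\vskip 0.3cm
\noindent
{\bf Theorem C (\cite[Theorem 37.1]{CRC})}
{\em A smooth complex projective variety which is convex and rationally connected is a rational homogeneous space.}
\vskip 0.3cm

Our second step is special to codimension one, and we do not settle the conjecture of Loi and Zedda in general. Polarization of potentials goes back to Calabi \cite{Cal}. The Einstein equation in Bochner coordinates was used by Hulin \cite{Hul1,Hul2}, and the logarithmic derivative of the polarized potential is a main tool in \cite{Lee}. The example in (ii) is built on Mok's square root embedding of the disk into the bidisk \cite{Mok}.

Section \ref{secfree} is devoted to Theorem \ref{thmfree}. Section \ref{secflag} describes the potentials and Bochner coordinates of flag manifolds. Theorem \ref{mainteor} is proved in Section \ref{secmain}.

\section{A result on Bochner maps and rational curves}\label{secfree}

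Let $X\subset\C P^N$ be a compact connected complex submanifold of dimension $n$. Denote by $\hat x\in\C^{N+1}$ a lift of $x\in X$, and put
$$
Q(x,\bar y)=\langle\hat x,\hat y\rangle,\qquad X_y=\{x\in X\mid Q(x,\bar y)\neq 0\}.
$$
The {\em Bochner map} at $y\in X$ is
$$
\beta^X_y:X_y\to\ov{T^*_yX},\qquad
\beta^X_y(x)=\bar\de_w\big|_{w=y}\log\frac{Q(x,\bar w)}{Q(y,\bar w)}.
$$
Near $y$, its components in a unitary frame are Bochner coordinates of the induced metric. A morphism $f:\PP^1\to X$ is {\em free} if $f^*TX$ has no summand of negative degree.

\begin{theor}\label{thmfree}
If $\beta^X_y$ is bijective for every $y\in X$, then every morphism $\PP^1\to X$ is free.
\end{theor}

The proof uses the canonical extension of $X$, denoted by $Z_1$ below. Its relation with the positivity of $TX$ was studied by Greb and Wong \cite{GW} and by H\"oring and Peternell \cite{HP}. We begin with a lemma, which adapts to non-free curves Kebekus' argument for the finiteness of the tangent map \cite{Keb}.

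\begin{lem}\label{lemcurve}
Suppose that $X$ has a non-free rational curve. Then there is a non-free $f:\PP^1\to X$ with the following property: every non-free morphism close to $f$, with the same $1$-jet at $\infty$, has the form $t\mapsto f(t+t_0)$.
\end{lem}

\begin{proof}
Let $\delta$ be the least degree of a non-free morphism. A non-free morphism of degree $\delta$ is birational onto its image, since covers of free curves are free.

Consider a stable map $f:C\to X$ of genus zero and degree $\delta$, without marked points and with $C$ reducible. All its components have smaller degree, so $f^*TX$ is globally generated on each of them. Hence $H^1(C,f^*TX(-q))=0$ for a smooth point $q\in C$ (see \cite[Lemma 10]{FP}), and $f$ is not a limit of non-free morphisms. Therefore the non-free maps form a closed subset of the projective moduli space of stable maps of degree $\delta$. They have smooth domains and no automorphisms.

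Let $\CN$ be an irreducible component of this subset, with universal $\PP^1$-bundle $\CU\to\CN$ and evaluation map $\ev:\CU\to X$. We shall use the following consequence of the Hodge index theorem.
\begin{itemize}
\item[$(*)$] Let $B\to\CN$ be a nonconstant morphism from a smooth complete curve. If a section $\Sigma$ of $\CU\times_{\CN}B\to B$ is contracted by $\ev$, then $\Sigma^2<0$.
\end{itemize}

Let $\mathcal C\subset\CU$ be the closed set where the derivative of $\ev$ along the fibre vanishes. It is finite over $\CN$. We claim that $\ev(\mathcal C)\neq\ev(\CU)$.

Otherwise some component $\mathcal C'$ of $\mathcal C$ has dimension at least $\dim\ev(\CU)$. The bundle $\CU'=\CU\times_{\CN}\mathcal C'\to\mathcal C'$ has a tautological section $\kappa$. Parametrize a fibre so that $\kappa=\infty$, and let $f$ be the corresponding map. For a linear form $\ell$ not vanishing at $f(\infty)$, take the barycentre of the $\delta$ zeros of $\ell\circ f$. It does not depend on $\ell$, because $(\ell/\ell')\circ f$ has zero derivative at $\infty$. It is also compatible with affine reparametrizations. So it defines a second section $\kappa'$, disjoint from $\kappa$.

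Since $\dim\CU'>\dim\ev(\CU)$, a point of $\CU'$ outside $\kappa\cup\kappa'$ lies on a complete curve contracted by $\ev$. This curve is not contracted in $\CN$. Over its normalization we obtain a ruled surface with three distinct sections $\kappa,\kappa',\Sigma$, where $\kappa\cdot\kappa'=0$, and $\Sigma^2<0$ by $(*)$. The difference of two sections has square zero. Thus $\kappa^2+\kappa'^2=0$ and $\Sigma\cdot\kappa+\Sigma\cdot\kappa'=\Sigma^2<0$, which is absurd. The claim follows.

Now choose $f\in\CN$ lying on no other component of the non-free locus, parametrized so that $x=f(\infty)\notin\ev(\mathcal C)$. The tangent direction defines a morphism $\ev^{-1}(x)\to\PP(T_xX)$. If it contracted a curve, the derivative of $\ev$ would trivialize the normal bundle of the associated section, contrary to $(*)$. So this morphism is finite. A nearby non-free map with the same $1$-jet at $\infty$ therefore differs from $f$ by an automorphism of $\PP^1$ tangent to the identity at $\infty$, that is, by a translation.
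\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfree}]
For $c\in\C$ we define an affine bundle $Z_c\to X$. Over $\{\ell\neq0\}$, where $\ell$ is a linear form on $\C^{N+1}$, it is the cotangent bundle, with fibre variable $\zeta^\ell$. The transition rule is
\begin{equation}\label{trans}
\zeta^{\ell'}=\zeta^\ell+c\,d\log(\ell/\ell').
\end{equation}
Thus $Z_0=T^*X$, and for $c\neq 0$ division by $c$ identifies $Z_c$ with $Z_1$.

The formula $\zeta^\ell=d_x\log(Q(x,\bar y)/\ell(\hat x))$ defines a morphism from $\{Q\neq0\}\subset X\times\ov X$ to $Z_1$. Conjugating the hypothesis, we see that it is bijective. Since $Z_1$ is smooth, it is an isomorphism. Consequently
$$
A=\hat x\,\hat y^*/\langle\hat x,\hat y\rangle
$$
is a regular matrix-valued function on $Z_1$. It has rank one and trace one, and its image is the line $x$. Along the fibres it is polynomial, of degree at most some integer $k$.

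Suppose that there is a non-free curve, and take $f$ as in Lemma \ref{lemcurve}. We shall construct large holomorphic discs in $Z_1$ on which $A$ violates the Cauchy estimates.

\vskip 0.2cm
\noindent\emph{Step 1: a space of discs.}
Let $r\geq1$ be the largest degree of a summand of $f^*T^*X$. Choose a section $\alpha$ of this bundle with a zero of order exactly $r$ at $\infty$, and put $\gamma_0=(f,\alpha):\PP^1\to Z_0$. Choose $\ell$ and a coordinate ball $B\subset\{\ell\neq 0\}$ centred at $f(\infty)$. Then $Z_c|_B=B\times\C^n$, with coordinates $(z,\zeta)$. After rescaling $t$ we may assume that $f(t)\in B$ for $|t|\geq 1$.

For small $c$, consider the holomorphic maps $\gamma:\{|t|<3\}\to Z_c$ close to $\gamma_0$ whose Laurent expansions on $1<|t|<3$ have the form
\begin{equation}\label{laurent}
z(t)=\sum_{j\leq r}a_jt^j,\qquad \zeta(t)=\sum_{j\geq0}b_jt^{-j}.
\end{equation}
This means that $(z-\sum_{j=1}^ra_jt^j,\zeta)$ extends holomorphically to $t=\infty$. For fixed $(c,a_1,\dots,a_r)$, use this translation to glue a neighbourhood of the graph of $\gamma_0$ over $|t|<3$ to one over $|t|>1$. Our maps are the sections of the resulting manifold over $\PP^1$.

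These manifolds form a holomorphic family with $rn+1$ parameters. In the central member, the graph of $\gamma_0$ has normal bundle $E=\gamma_0^*TZ_0$, of rank $2n$ and degree zero. By the deformation theory of compact submanifolds \cite{Namba}, our maps are parametrized by an analytic germ $(S,\gamma_0)$ cut out by $h^1(E)$ equations in a manifold of dimension $h^0(E)+rn+1$. Hence every component of $S$ has dimension at least $p+1$, where
$$
p=(r+2)n.
$$

Let $a_j^0,b_j^0$ be the coefficients of $\gamma_0$. Then $a_j^0=0$ for $j\geq0$, $b_j^0=0$ for $j<r$, and $b_r^0\neq0$. Let $x_1,\dots,x_p$ be the components of the vectors $a_j-a_j^0$, $-1\leq j\leq r$. Let $y_1,\dots,y_p$ be the corresponding components of $b_{j+1}-b_{j+1}^0$. We claim that
\begin{equation}\label{isolated}
\gamma_0\ \text{ is an isolated point of }\ \{c=0,\ x_i=y_i=0\ \text{for all } i\}\subset S.
\end{equation}
Indeed, a point of this set is a map $(f_1,\alpha_1):\PP^1\to T^*X$ such that $\alpha_1$ vanishes to order exactly $r$ at $\infty$. So $f_1$ is not free, and $f_1(t)=f(t+t_0)$ by Lemma \ref{lemcurve}. The section $\alpha_1(t)-\alpha(t+t_0)$ vanishes to order greater than $r$, hence it is zero. Comparing the coefficients of $t^{-r-1}$ gives $rt_0b_r^0=0$, so $t_0=0$.

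\vskip 0.2cm
\noindent\emph{Step 2: a residue identity.}
For $\gamma\in S$ let $q(t)$ be the monic polynomial whose roots are the zeros of $\ell$ along $\gamma$ in $|t|<2$, with multiplicities. Let $\tau$ be their sum, which is a holomorphic function on $S$.

Take a complex manifold mapping holomorphically to $S$, and let $d$ be its differential at fixed $t$. By \eqref{trans}, the $1$-form $\zeta\cdot dz+c\,d\log q(t)$ extends holomorphically in $t$ to the whole disc. So its coefficient of $t^{-1}$ on $|t|=2$ vanishes, that is,
$$
\sum_{j=-1}^rb_{j+1}\cdot da_j=c\,d\tau.
$$
Differentiating, we get
\begin{equation}\label{isotropy}
\sum_{i=1}^pdy_i\wedge dx_i=dc\wedge d\tau.
\end{equation}

\vskip 0.2cm
\noindent\emph{Step 3: an arc with controlled coefficients.}
Fix a rational $\eta>0$ with $2k\eta<(1-2\eta)/r$, and put
$$
\theta_j=\eta+(1-2\eta)\frac{\max(j,0)}{r}\in(0,1),\qquad -1\leq j\leq r.
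$$
Write $\theta(i)=\theta_j$ if $x_i$ is a component of $a_j-a_j^0$, and let $m$ be a common denominator of the $\theta_j$. In $S\times(\C^*)^p\times\C^p$, with variables $(\gamma,w,v)$, consider the equations
$$
x_i=w_iv_i^{m\theta(i)},\qquad y_i=w_i^{-1}v_i^{m(1-\theta(i))},\qquad i=1,\dots,p.
$$
All components of the solution set have dimension at least $p+1$. The solution set contains the $p$-dimensional torus $T=\{\gamma_0\}\times(\C^*)^p\times\{0\}$.

Near a point of $T$, choose an irreducible $(p+1)$-dimensional germ of solutions containing $T$, and normalize it. At a general point of a divisor over $T$ the normalization is smooth. There $w_1,\dots,w_p$ and a local equation $s$ of the divisor are coordinates. We obtain a holomorphic family of solutions $(\gamma(w,s),w,v(w,s))$ which lies in $T$ for $s=0$, but not identically.

On this family $dy_i\wedge dx_i=d(v_i^m)\wedge d\log w_i$. Evaluating \eqref{isotropy} on $(\de_s,w_i\de_{w_i})$ gives
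$$
\de_s(v_i^m)=\de_sc\cdot w_i\de_{w_i}\tau-w_i\de_{w_i}c\cdot\de_s\tau.
$$
If $c\equiv0$, then $v\equiv0$, and the family lies in $T$ by \eqref{isolated}. So $c$ vanishes to a finite order $e\geq1$ along $s=0$, and the last identity gives $v_i^m=O(s^e)$. Fixing a general $w$, we obtain an arc in $S$ tending to $\gamma_0$, on which $c\neq0$ and
\begin{equation}\label{box}
a_j-a_j^0=O(|c|^{\theta_j}),\qquad b_{j+1}-b_{j+1}^0=O(|c|^{1-\theta_j}),\qquad -1\leq j\leq r.
\end{equation}

\vskip 0.2cm
\noindent\emph{Step 4: the Cauchy estimate.}
Put $R=|c|^{-(1-2\eta)/r}$. By \eqref{box}, $|a_j|R^j=O(|c|^\eta)$ for $0\leq j\leq r$. Moreover $\sum_{j<0}a_jt^j$ tends to $f$ uniformly on $|t|\geq2$. Hence $z(t)$ stays in a fixed compact subset of $B$ for $2\leq|t|\leq R$, and \eqref{laurent} extends $\gamma$ to the disc $|t|\leq R$.

For $0\leq j<r$, \eqref{box} gives $|b_j|R^{-j}=O(|c|^{1-\eta})$. Since $\zeta$ is uniformly bounded on $|t|=2$, the sum of the remaining terms of $\zeta$ is $O(R^{-r})=O(|c|^{1-2\eta})$ on $|t|=R$. Thus $\zeta/c=O(|c|^{-2\eta})$ on that circle.

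Let $A(t)$ be the value of $A$ along the disc $\gamma/c$ in $Z_1$. Then $A(t)=O(|c|^{-2k\eta})$ for $|t|=R$. By the choice of $\eta$,
$$
\sup_{|t|\leq1}\|A'(t)\|=O\big(|c|^{-2k\eta}/R\big)\longrightarrow0.
$$
Since $A$ has trace one, its norm is bounded below. So the derivative of the projective class $[A(t)]$ tends to zero, and so does the derivative of the image line of $A(t)$. But this line is the projection of $\gamma(t)$ to $X$, which converges to the nonconstant map $f$. This contradiction proves the theorem.
\end{proof}

\section{\K\ potentials and Bochner maps of flag manifolds}\label{secflag}

We write \K\ forms as $\omega=i\de\bar\de\phi$ and Ricci forms as $\rho=-i\de\bar\de\log\det g$. The facts in this section are standard.

A flag manifold has the form $F=G/P$, where $G$ is a simply connected complex semisimple group, $P$ is parabolic, and a compact form $K$ of $G$ acts transitively by isometries. The Picard group has a basis $\{L_a\}$ given by the fundamental weights $\varpi_a$ which are characters of $P$. Let $V_a$ be the corresponding $G$-module, with a $K$-invariant Hermitian product and a unit highest weight vector $v_a$. For $x\in F$ let $\hat x_a\in V_a$ be a lift of the image of $x$ in $\PP(V_a)$. Put
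$$
P_a(x,\bar y)=\langle\hat x_a,\hat y_a\rangle,\qquad \omega_a=i\de\bar\de\log P_a(x,\bar x).
$$
Then $P_a$ is a section of $L_a\boxtimes\ov L_a$. The \K\ and Ricci forms of $F$ are
$$
\omega=\sum c_a\omega_a,\qquad \rho=\sum m_a\omega_a,
$$
with positive real numbers $c_a$ and positive integers $m_a$. For $y\in F$ we set $F_y=\{x\mid\prod_aP_a(x,\bar y)\neq0\}$ and
$$
\beta_y:F_y\to\ov{T_y^*F},\qquad
\beta_y(x)=\sum c_a\,\bar\de_w\big|_{w=y}\log\frac{P_a(x,\bar w)}{P_a(y,\bar w)}.
$$

\begin{prop}\label{propflag}
For every $y\in F$ the map $\beta_y$ is an isomorphism of algebraic varieties.
\end{prop}

\begin{proof}
By $K$-invariance we may take $y=eP$. Let $N^-$ be the unipotent radical of the opposite parabolic subgroup, with Lie algebra $\mathfrak n^-$. The Bruhat decomposition gives $F_y=N^-y\cong N^-$.

Let $\mathcal B$ be the Killing form. Extend the weights by zero on the root spaces, and write $\sum c_a\varpi_a=\mathcal B(H,\cdot)$. For $u\in N^-$ and $\xi\in\mathfrak n^-=T_yF$ we have $u^*v_a=v_a$, where $*$ denotes the adjoint. Hence
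$$
\beta_y(uy)(\bar\xi)=\sum c_a\langle\xi^*uv_a,v_a\rangle
=\sum c_a\varpi_a\big(\Ad(u^{-1})\xi^*\big)=\mathcal B\big(\Ad(u)H-H,\xi^*\big).
$$
So $\beta_y$ is identified with the map $N^-\to\mathfrak n^-$, $u\mapsto\Ad(u)H-H$. No root of $\mathfrak n^-$ vanishes on $H$, because all $c_a$ are positive. In exponential coordinates ordered by height, this polynomial map is triangular with nonzero constant diagonal coefficients. It therefore has a polynomial inverse.
\end{proof}

For $x\in F_y$, $\alpha\in T_x^*F$ and $\alpha'\in T_y^*F$, we define
\begin{equation}\label{defh}
h(\alpha,\ov{\alpha'})=\alpha\big((d\beta_y)_x^{-1}\,\ov{\alpha'}\big).
\end{equation}
The differential $(d\beta_y)_x$ is the polarized metric $\sum c_a\de_x\de_{\bar y}\log P_a$. Thus $h$ is the polarization of the inverse metric. It is rational on $T^*F\times\ov{T^*F}$, regular where $x\in F_y$, Hermitian symmetric, and positive definite when $x=y$.

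\section{Proof of Theorem \ref{mainteor}}\label{secmain}

We first pass from a germ to a compact hypersurface. For submanifolds of $\C P^N$, a continuation theorem was proved by Hulin \cite{Hul1}.

\begin{prop}\label{mainprop}
Let $M$ be a connected, locally closed, smooth complex hypersurface of a flag manifold $F$ of dimension $n+1$. If $\rho_M=\lambda\omega|_M$ for some $\lambda\in\R$, then the Zariski closure $X$ of $M$ is a smooth Einstein hypersurface.
\end{prop}

\begin{proof}
In coordinates where $M=\{z_{n+1}=0\}$, Cramer's rule gives $\det g_M=\det g_F\cdot h(dz_{n+1},\ov{dz_{n+1}})$. So every local nonvanishing holomorphic conormal field $\alpha$ satisfies, on $M$,
\begin{equation}\label{conormal}
i\de\bar\de\log h(\alpha,\bar\alpha)=\sum e_a\omega_a,\qquad e_a=m_a-\lambda c_a.
\end{equation}

Let $\pi:\PP(T^*F)\to F$ be the bundle of cotangent lines. Let $\hat M\subset\PP(T^*F)$ be the conormal lift of $M$, and $\CV$ its Zariski closure. Then $\CV$ is irreducible and $\pi(\CV)=X$. Choose local frames of the $L_a$ and local generators $\tilde u$ of the lines $u\in\PP(T^*F)$, and put
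$$
\Psi=\prod P_a^{e_a},\qquad \Theta(u,\bar v)=\frac{h(\tilde u,\ov{\tilde v})}{\Psi(\pi u,\ov{\pi v})},\qquad
C(u,u';v,v')=\frac{\Theta(u,\bar v)\,\Theta(u',\bar v')}{\Theta(u,\bar v')\,\Theta(u',\bar v)}.
$$
Near the diagonal we use the branch of $\Psi$ which is positive on the diagonal. The cross ratio $C$ does not depend on the frames. Its logarithmic derivatives are rational, and $|C|$ is single valued because the $e_a$ are real.

We claim that
\begin{equation}\label{cross}
|C|=1\ \text{ on }\CV^4,\ \text{ wherever the four factors are defined and nonzero.}
\end{equation}
Fix $u_0\in\hat M$, and let $\Phi(u,\bar v)=\log C(u,u_0;v,u_0)$ for $u,v$ near $u_0$. By \eqref{conormal}, $\log\Theta(u,\bar u)$ is pluriharmonic on $\hat M$. Polarizing, we get $\Phi=0$ for $u,v\in\hat M$.

The derivative of $\Phi$ in the second variable, along a fixed vector tangent to $\hat M$, is a rational function of $u$. It vanishes on $\hat M$, hence on $\CV$. Integrating from $v=u_0$ gives $\Phi=0$ for $u\in\CV$ and $v\in\hat M$. Likewise, the derivative of $\Phi$ in the first variable, along a fixed vector tangent to $\CV_{\reg}$, is rational in $\bar v$. It vanishes for $v\in\hat M$, hence for $v\in\CV$. Thus $\Phi=0$ for all $u,v\in\CV$ near $u_0$, and $C=1$ on a nonempty open subset of $\CV^4$. Since $\CV$ is irreducible, \eqref{cross} follows by real analyticity.

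Let $u,u'\in\CV$ lie over the same point of $F$. Clear the denominators in \eqref{cross} and set $v=u$, $v'=u'$. By continuity,
$$
h(\tilde u,\ov{\tilde u})\,h(\tilde u',\ov{\tilde u'})=|h(\tilde u,\ov{\tilde u'})|^2.
$$
This is the case of equality in the Cauchy--Schwarz inequality, so $u=u'$. Hence $\pi:\CV\to X$ is bijective.

Next we exclude $X=F$. In that case $\pi|_{\CV}$ is an isomorphism, and $\CV$ defines a nowhere vanishing $1$-form $\alpha$ on $F$ with values in a line bundle $L$. Since $M$ is an integral hypersurface, $\alpha\wedge d\alpha$ vanishes at the points of $M$, hence everywhere. So $L$ is the normal bundle of a regular holomorphic foliation of codimension one, and $c_1(L)^2=0$ by Bott's theorem \cite{Bott}. As a quotient of $TF$, the bundle $L$ is globally generated. It therefore defines a $G$-equivariant fibration of $F$ over a base of dimension at most one. On each fibre $L$ is trivial, and $\alpha$ restricts to a holomorphic $1$-form on a flag manifold, which is zero. Thus the base is a curve and the fibres are the leaves. Then $M$ lies in a fibre, contradicting $X=F$.

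So $X$ is an irreducible hypersurface, and $\CV$ is the closure of the conormal lift of $X_{\reg}$. To prove smoothness, fix $x_0\in X$ and let $u_0\in\CV$ now be the point over it. The holomorphic function $C(u,u_0;v,u_0)$ has modulus one on the germ of $\CV\times\ov\CV$, so it equals $1$ there. For $x=\pi u\in X$ near $x_0$, put $\alpha(x)=\Theta(u_0,\bar u_0)^{1/2}\,\Theta(u,\bar u_0)^{-1}\,\tilde u$. Then
\begin{equation}\label{normalized}
h\big(\alpha(x),\ov{\alpha(y)}\big)=\Psi(x,\bar y)\qquad\text{for }x,y\in X\text{ near }x_0.
\end{equation}

For such $y$, define a holomorphic vector field $\nu_y$ on a neighbourhood of $x_0$ in $F$ by
$$
\mu(\nu_y(x))=h\big(\mu,\ov{\alpha(y)}\big)/\Psi(x,\bar y),\qquad \mu\in T_x^*F.
$$
By \eqref{normalized}, $\alpha(\nu_y)=1$ on $X$. So the fields $\nu_y-\nu_{x_0}$ are tangent to $X_{\reg}$. Their values at $x_0$ span a hyperplane in $W=\operatorname{span}_y\nu_y(x_0)$.

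If $\mu_0\in T^*_{x_0}F$ annihilates $W$, Hermitian symmetry gives $h(\alpha(y),\ov{\mu_0})=0$ for all $y$. So the holomorphic vector field $h(\,\cdot\,,\ov{\mu_0})$ is also tangent to $X_{\reg}$. The values of these fields at $x_0$ fill the orthogonal complement of $W$.

Altogether we have $n$ holomorphic vector fields tangent to $X$ and independent at $x_0$. Their flows preserve $X$. Applied to a transversal disc, they identify the germ $(X,x_0)$ with the product of $\C^n$ and a zero-dimensional germ. Hence $X$ is smooth. It is Einstein by real analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainteor}]
We start with (i). Apply Proposition \ref{mainprop} to the image of a small open subset of $M$. We get a smooth connected compact hypersurface $X$ with $\rho_X=\lambda\omega|_X$. By the identity theorem $\varphi(M)\subset X$, and $\varphi(M)$ is open in $X$.

Let $\sigma$ be a section of $\bigotimes L_a^{d_a}$ with divisor $X$. By \eqref{conormal}, the positive smooth function $\psi=h(d\sigma,\ov{d\sigma})/\prod P_a^{d_a}$ on $X$ satisfies
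\begin{equation}\label{psi}
i\de\bar\de\log\psi=\sum(e_a-d_a)\,\omega_a|_X.
\end{equation}

Suppose first that $e_a\neq d_a$ for some $a$. By \eqref{psi}, the product of the classes $\sum(e_a-d_a)[\omega_a]$ and $\sum d_a[\omega_a]$ vanishes in $H^4(F,\R)$. By Borel's description of the cohomology of the full flag manifold \cite{Borel}, the nonzero real quadratic form
$$
\Big(\sum(e_a-d_a)\varpi_a\Big)\Big(\sum d_a\varpi_a\Big)
$$
is invariant under the Weyl group. It is thus a combination of the Killing forms of the simple factors, each of which is definite. As it vanishes on a hyperplane and has rank at most two, it involves at most two factors, each of rank one.

Hence $F=F_0\times F_1$ as a \K\ manifold and $X=X_0\times F_1$, where $F_0$ is $\PP^1$ or $\PP^1\times\PP^1$. Since $n\geq2$, the flag manifold $F_1$ has positive dimension, so $\lambda>0$. Therefore $X_0$ is a point or a round sphere, and $X$ is a flag manifold.

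From now on $e_a=d_a$ for all $a$. Then $\psi$ is constant. Rescaling $\sigma$ and polarizing, we find
\begin{equation}\label{constnorm}
h\big(d\sigma(x),\ov{d\sigma(y)}\big)=\prod P_a(x,\bar y)^{d_a},\qquad y\in X,\ x\in X\cap F_y.
\end{equation}
Fix $y\in X$, and identify $F_y$ with the vector space $\ov{T_y^*F}$ by Proposition \ref{propflag}. Then $s=\sigma/\prod P_a(\cdot,\bar y)^{d_a}$ is a nonconstant reduced polynomial defining $X\cap F_y$. Let $\nu$ be the constant vector $\ov{d\sigma(y)}$. By \eqref{defh} and \eqref{constnorm}, $\de_\nu s=1$ on $\{s=0\}$. So $s$ divides $\de_\nu s-1$, which has smaller degree. Therefore
$$
\de_\nu s\equiv1 .
$$
It follows that every line parallel to $\nu$ meets $X\cap F_y$ exactly once. The quotient of $\ov{T_y^*F}$ by $\C\nu$ is $\ov{T_y^*X}$, so
\begin{equation}\label{bij}
X\cap F_y\longrightarrow\ov{T_y^*X},\qquad x\longmapsto\beta_y(x)\big|_{\ov{T_yX}},
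\end{equation}
is an isomorphism.

In particular $X$ is rational. It therefore carries a nonconstant free rational curve, on which $-K_X$ has positive degree, and so $\lambda>0$. Rescale $\omega$ so that $\lambda=1$. Then the $c_a=m_a-d_a$ are positive integers. The embedding $F\subset\PP(\bigotimes V_a^{\otimes c_a})$ has $Q=\prod P_a^{c_a}$, and \eqref{bij} is the Bochner map $\beta_y^X$ of Section \ref{secfree}.

By Theorem \ref{thmfree} every rational curve of $X$ is free, so $X$ is convex. By Theorem C it is a rational homogeneous space. By Matsushima's theorem \cite{Mat}, the identity component of the isometry group of its KE metric is a maximal compact subgroup of $\operatorname{Aut}^0(X)$. Such a subgroup is transitive on $X$. This proves (i).

\vskip 0.2cm
\noindent\emph{Proof of (ii).}
On $\C^5$ take coordinates $(z_1,z_2,u_1,u_2,t)$, and put
$$
y_j=\im z_j,\qquad \varrho=\im t-\frac{(\im u_1)^2}{y_1}-\frac{(\im u_2)^2}{y_2},\qquad
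\Omega=\{y_1>0,\ y_2>0,\ \varrho>0\}.
$$
This is the tube over one of Vinberg's five-dimensional homogeneous cones, so it is biholomorphic to a homogeneous bounded domain. A transitive group is generated by the real translations, the diagonal dilations preserving $\Omega$, and the shears
$$
(u_j,t)\mapsto(u_j+az_j,\ t+2au_j+a^2z_j),\qquad a\in\R.
$$
Their Jacobians show that the Bergman metric has potential
$$
\phi=-4\log\varrho-3\log y_1-3\log y_2.
$$

Let $M=\Omega\cap\{z_2=iz_1\}$. It is connected and closed in $\Omega$, hence complete. Use $(z_1,u_1,u_2,t)$ as coordinates on $M$. Where $\im u=0$ the metric is diagonal, with entries
$$
\frac34\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big)=\frac{3|z_1|^2}{4y_1^2y_2^2},\qquad
\frac{2}{\varrho y_1},\qquad\frac{2}{\varrho y_2},\qquad\frac1{\varrho^2}.
$$
So $\det g=3|z_1|^2e^{\phi}$ at these points. The shears preserve $M$, $z_1$ and $\phi$, and have Jacobian one, so this identity holds on all of $M$. Thus $M$ is KE with constant $-1$.

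Now consider a point with $u=0$. Let $Z_j,U_j,T$ be the unit vectors which are positive multiples of $i\de_{z_j},i\de_{u_j},i\de_t$. A unitary frame of $TM$ is $U_1,U_2,T,Z$, where
$$
Z=b_1Z_1+b_2Z_2,\qquad b_1=\sqrt\theta,\quad b_2=i\sqrt{1-\theta},\quad\theta=y_2^2/|z_1|^2 .
$$
The function $\theta$ takes all values in $(0,1)$. Each of $Z_j,U_j,T$ acts on $\phi$ in the same way as its conjugate. Writing $U=U_1$, the relevant nonzero derivatives are
\begin{gather*}
\phi_{Z_jZ_jZ_j}=-\tfrac2{\sqrt3},\quad \phi_{Z_jU_jU_j}=-\tfrac1{\sqrt3},\quad \phi_{TU_jU_j}=-\tfrac12,\quad\phi_{TTT}=-1,\\
\phi_{Z_1Z_1UU}=\tfrac23,\quad\phi_{Z_1TUU}=\tfrac1{2\sqrt3},\quad\phi_{TTUU}=\tfrac12,\quad\phi_{UUUU}=\tfrac34,\quad\phi_{UUU_2U_2}=\tfrac14 .
\end{gather*}
Since $M$ is open in a linear subspace, its curvature is $R_{a\bar bc\bar d}=-\phi_{a\bar bc\bar d}+\sum_p\phi_{ac\bar p}\phi_{\bar b\bar dp}$, with $p$ running over the frame of $TM$. The components with first index $U$ which depend on $\theta$ are
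\begin{gather*}
R_{U\bar UU\bar U}=\tfrac\theta3-\tfrac12,\qquad R_{U\bar U_2U\bar U_2}=\tfrac13b_1b_2,\qquad
R_{U\bar UZ\bar Z}=R_{U\bar ZZ\bar U}=-\tfrac\theta3,\\
R_{U\bar ZU\bar T}=R_{U\bar TU\bar Z}=-\tfrac{b_1}{2\sqrt3},\qquad
R_{U\bar ZU\bar Z}=\tfrac23\,b_1(1-\theta)(\bar b_2-b_1).
\end{gather*}

The Hermitian form $\xi\mapsto\sum_{b,c,d}|R_{\xi\bar bc\bar d}|^2$ is preserved by local isometries. The vector $U$ is one of its eigenvectors, because $u_1\mapsto-u_1$ is an isometry. In the corresponding eigenvalue, the last component above contributes $\frac49\theta(1-\theta)^2$. All the others together contribute a polynomial of degree at most two in $\theta$. So this eigenvalue takes infinitely many values, and $M$ is not locally homogeneous.
\end{proof}

\end{document}
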